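\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,mdframed}
\renewcommand{\paragraph}[1]{\smallskip\noindent\emph{#1}~}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ld}{\mathsf{L}}

\begin{document}
\title{Pareto-Optimal Survival Bandits with Arbitrary Bounded Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a survival bandit, rewards may be negative and the learner is ruined once its
capital is used up. Perotto et al.\ (COLT 2019) asked how to play such bandits
optimally. Riou, Honda and Sugiyama gave a Pareto-optimal policy for rewards in
$\{-1,0,1\}$. For general rewards, where a single loss can carry an arm past its
share of the budget, their guarantees are approximate. This paper gives an exact
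answer for all reward distributions on $[-1,1]$, all budgets and any number of
arms. We (i)~prove that always pulling the arm with the largest \emph{total}
reward is Pareto optimal for the probability of ruin, (ii)~characterize, by one
explicit inequality, all policies that are at least as safe as this rule, and
(iii)~derive a policy that is Pareto optimal for the long-run reward. The main
step is an exchange argument showing that the rule stochastically maximizes the
time to ruin on a family of two-type instances.
\end{abstract}

\section{Introduction}
Multi-armed bandits are the standard model for learning by trial and error. Their
analysis usually takes for granted that the learner is still there to profit from
what it has learned. This fails for a trader with finite capital or a device with
a finite battery. In a \emph{survival bandit}, the learner starts with a budget
$B$, each pull of one of $K$ arms adds a random amount in $[-1,1]$, and play ends
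when the capital is no longer positive. Perotto et al.~\cite{perotto19} posed
optimal play in this model as an open problem.

\paragraph{What can optimality mean?}
A learner that knows a safe arm spends nothing on the others, and no policy that
has to find this arm can match it. Riou, Honda and Sugiyama~\cite{riou} show that
sublinear regret is impossible. They therefore ask for \emph{Pareto optimality}:
no other policy should do better on some instance without doing worse on another.

\paragraph{Equal splitting and overshoots.}
The policies of~\cite{riou} give each arm a share $B/K$ of the budget and set an
arm aside when its share is spent. For rewards in $\{-1,0,1\}$, this leads to
Pareto optimality. Such an arm spends an integer share exactly, so the order of
pulls does not affect ruin. General rewards overshoot, and one arm can lose what
was reserved for another. The guarantees of~\cite{riou} then carry an error that
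vanishes only as $B\to\infty$. To the best of our knowledge, exact optimality for
general rewards has remained open.

\paragraph{The leader policy.}
We study a rule without parameters: pull the arm whose rewards have the largest
sum. It uses sums rather than averages, and it does not need to know $B$. We prove
that its probability of ruin is Pareto optimal. Tab.~\ref{tab:overview} gives an
overview.

\paragraph{Which deviations are free?}
The rule leaves room to optimize other criteria. Call an arm \emph{due} if the
leader policy cannot be ruined without pulling it again. Pulling due arms early
never changes the time of ruin, while every other deviation increases the
probability of ruin on some instance. For example, let $K=B=2$, and suppose that
arm~1 has paid $0$ in total. If arm~2 has lost $1/4$, both arms are due. If it has
lost $3/4$, only arm~1 is due, although arm~2 is still within its share.

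\begin{table}[t]
\centering
\caption{Optimality guarantees for survival bandits.}
\label{tab:overview}
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Policy & Rewards & Guarantee\\
\midrule
Equal splitting~\cite{riou} & $\{-1,0,1\}$ & Pareto optimal\\
Equal splitting~\cite{riou} & $[-1,1]$ & approximate, for large $B$\\
\midrule
Leader, or any due arms & $[-1,1]$ & Pareto optimal for ruin (Thm.~\ref{thm:ruin})\\
Leader, then commit & $[-1,1]$ & Pareto optimal for reward (Thm.~\ref{thm:reward})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Contributions.}
For every $B>0$ and $K\ge2$, we show the following.
(1)~All policies that pull only due arms have the same ruin time
(Sec.~\ref{sec:leader}).
(2)~The leader policy is optimal at every horizon when the arms follow two
conjugate laws in unknown positions (Sec.~\ref{sec:conj}).
(3)~On the class of all instances, it is Pareto optimal for ruin, and a simple
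extension is Pareto optimal for reward (Sec.~\ref{sec:pareto}).
Full proofs are in App.~\ref{app}.

\section{Preliminaries}
We write $[K]=\{1,\dots,K\}$, and $e_k$ for the $k$-th unit vector.

\paragraph{Instances and policies.}
An \emph{instance} $\nu=(\nu_1,\dots,\nu_K)$ is a tuple of probability measures on
$[-1,1]$, with means $\mu_k$. Put $\mu^+=\max(0,\mu_1,\dots,\mu_K)$. In round $t$
the learner pulls an arm $a_t$ and receives a fresh sample $X_t\sim\nu_{a_t}$. A
\emph{policy} $\pi$ measurably maps each history $h=(a_1,x_1,\dots,a_t,x_t)$ to a
distribution on arms. With $h_u$ the prefix of $h$ of length $u$, let
\[
f^\pi(h,j)=\pi(j\mid h)\prod_{u=1}^{t}\pi(a_u\mid h_{u-1}).
\]
This is the probability that $\pi$, when fed the rewards of $h$, pulls the arms of
$h$ and then arm $j$. It does not depend on the instance.

\paragraph{Ruin and reward.}
The \emph{level} $s_k$ of arm $k$ is the sum of its rewards so far. The
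\emph{capital} is $b=B+\sum_k s_k$. A state $(s,b)$ is \emph{live} if $b>0$, and a
history is live if all its states are. The \emph{ruin time} $\tau$ is the first
round after which $b\le0$. We set
\[
\psi^\pi(\nu)=\PP^\pi_\nu(\tau<\infty),\qquad
R_T^\pi(\nu)=\E^\pi_\nu\sum_{t=1}^{\min(T,\tau)}X_t .
\]

\paragraph{Stacks.}
To compare policies on one probability space, we draw in advance an i.i.d.\
sequence from each $\nu_k$, the \emph{stack} of arm $k$. A pull consumes the next
element of the stack of the chosen arm.

\section{The Leader Policy and Due Arms}\label{sec:leader}

\begin{definition}[Leader]
The \emph{rank} of arm $k$ is the pair $(s_k,-k)$. Ranks are ordered
lexicographically. The \emph{leader} is the arm of highest rank, and the
\emph{leader policy} $\Ld$ always pulls it.
\end{definition}

The policy spreads its losses almost evenly. Let $\psi_k(u)$ be the probability
that some partial sum of stack $k$, possibly the empty one, is at most $-u$.

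\begin{proposition}\label{prop:bounds}
On every instance,
$\prod_k\psi_k(B/K)\le\psi^{\Ld}(\nu)\le\prod_k\psi_k(B/K-1)$.
\end{proposition}

So one arm with positive mean, whichever it is, makes ruin exponentially unlikely
in $B$. The ratio of the two bounds need not tend to one, and bounds of this kind
do not decide exact optimality. We work with the ruin event itself.

\begin{definition}[Due Arm]
Arm $j$ is \emph{avoidable} in a live state if, for some finite sequence of
rewards in $[-1,1]$, the policy $\Ld$ started there is ruined without pulling $j$.
Otherwise $j$ is \emph{due}. A policy $\pi$ is \emph{compliant} if $f^\pi(h,j)=0$
whenever $h$ is live and $j$ is avoidable after $h$.
\end{definition}

The leader is always due. For the other arms there is a simple test.

\begin{lemma}\label{lem:test}
In a live state $(s,b)$, let $A$ be the set of arms ranked above $j$, and let
\[
c_j=\sum_{k\in A}(s_k-s_j+1).
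\]
Then $j$ is avoidable if and only if $b<c_j$, or $b=c_j$ and $k<j$ for all
$k\in A$. In that case there is a witnessing sequence of strictly negative rewards
that ends with capital exactly $0$.
\end{lemma}

\begin{example}
Let $K=B=2$. For $s=(0,-1/4)$ we have $b=7/4>5/4=c_2$, so arm~2 is due. For
$s=(0,-3/4)$, the rewards $-1/4$ and $-1$ on arm~1 ruin $\Ld$, so arm~2 is
avoidable.
\end{example}

\begin{lemma}\label{lem:commute}
Fix the stacks. Every sequence of pulls that uses only due arms, and continues
until ruin or forever, has the same ruin time as $\Ld$.
\end{lemma}

\section{Optimality on Conjugate Instances}\label{sec:conj}
We next find instances on which $\Ld$ is the best possible policy. Let
$G\ne\delta_0$ be a probability measure on $[-1,1]$ with
$\int e^{\gamma x}G(dx)=1$ for some $\gamma>0$. Put $F(dx)=e^{\gamma x}G(dx)$. By
strict convexity of the moment generating function, $G$ has negative mean and $F$
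has positive mean. This is the conjugation of classical ruin
theory~\cite{asmussen}.

\begin{definition}[Conjugate Instance]
For $H\subseteq[K]$, the instance $\nu^H$ gives law $F$ to the arms in $H$ and law
$G$ to the others. We call it \emph{simple} if $|H|=1$ and $G$ has finite support.
\end{definition}

The likelihood ratio of $\nu^H$ against $\nu^\emptyset$ is $e^{\gamma s(H)}$, where
$s(H)=\sum_{k\in H}s_k$. Thus the same numbers record what the learner has earned
and what it knows.

\begin{theorem}\label{thm:bayes}
Let $1\le m\le K$, $n\ge0$ and $o\in\R^K$. Every policy that always pulls an arm
maximizing $s_k+o_k$ maximizes
\[
\sum_{|H|=m}e^{\gamma o(H)}\,\PP^\pi_{\nu^H}(\tau>n)
\]
over all policies $\pi$.
\end{theorem}

Take $o=0$ and relabel the arms uniformly at random before running $\Ld$. The
theorem says that, on every conjugate instance, the resulting ruin time is
stochastically largest among all policies that treat the arms symmetrically.

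\begin{proof}[sketch]
Pulling an arm $j$ that trails the leader $i$ by $d$ is followed, under optimal
play, by two blocks of pulls. One is on $j$ and one is on $i$, and each lasts until
its own sum is below $d$. We give the first block to $i$ and the second to $j$. The
blocks are exchangeable, so this would change nothing if ruin during the first
block were ignored. On the paths where that ruin occurs, convexity of the value
function shows that the correction has the right sign.
\end{proof}

\section{Pareto Optimality on All Instances}\label{sec:pareto}
Theorem~\ref{thm:bayes} alone does not give Pareto optimality. Many policies attain
its optimum, and one of them might be better than $\Ld$ on other instances. We show
that competing with $\Ld$ on the simple instances forces compliance. We allow the
competitor to depend on a horizon $T$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(\pi_T)$ be policies such that, for every simple conjugate instance $\nu$ and
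every $n$,
\[
\limsup_{T\to\infty}\PP^{\pi_T}_\nu(\tau\le n)\le\psi^{\Ld}(\nu).
\]
Then $f^{\pi_T}(h,j)\to0$ whenever $h$ is live and $j$ is avoidable after $h$.
Moreover, $\PP^{\pi_T}_\nu(\tau\le n)\to\PP^{\Ld}_\nu(\tau\le n)$ for \emph{every}
instance $\nu$ and every $n$.
\end{lemma}

\begin{proof}[sketch]
Given $h$ and $j$, choose $G$ with atoms at the rewards of $h$ and at those of a
witness from Lemma~\ref{lem:test}. Along the witness, the exchange argument is
strict. Small offsets $o$ make it strict for ties as well.
\end{proof}

\subsection{Probability of Ruin}

\begin{theorem}\label{thm:ruin}
For every $B>0$, $K\ge2$ and policy $\pi$, the following are equivalent.
\begin{enumerate}
\item $\psi^\pi(\nu)\le\psi^{\Ld}(\nu)$ for all instances $\nu$.
\item $\pi$ is compliant.
\item On every instance, $\tau$ has the same law under $\pi$ and under $\Ld$.
\end{enumerate}
In particular, a policy that is strictly safer than $\Ld$ on one instance is
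strictly less safe on another.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rigid} with $\pi_T=\pi$ to get (1)$\Rightarrow$(2).
Lemma~\ref{lem:commute} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is
immediate. \qed
\end{proof}

Any bandit algorithm therefore acquires Pareto-optimal safety if its proposals are
replaced by the leader whenever they fail the test of Lemma~\ref{lem:test}. No
larger set of permitted moves preserves the ruin probabilities of $\Ld$.

\subsection{Long-Run Reward}
As in~\cite{riou}, policies may know the horizon and are compared by reward per
round. Call an instance \emph{regular} if no arm has law $\delta_0$. Such an arm
allows survival without growth, and we exclude it in this subsection only.

\begin{mdframed}
\textbf{Pareto optimality for reward.} A sequence $(\pi_T)$ is Pareto optimal if
the following holds for all sequences $(\pi_T')$, where
$\Delta_T=(R_T^{\pi_T'}-R_T^{\pi_T})/T$. If $\liminf_T\Delta_T(\nu)\ge0$ for all
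regular $\nu$, then $\lim_T\Delta_T(\nu)=0$ for all regular $\nu$.
\end{mdframed}

\begin{definition}[Leader, Then Commit]
The policy $\Ld_T^*$ follows $\Ld$ for $\lceil T^{3/4}\rceil$ rounds. It then pulls
each arm $\lceil\sqrt T\rceil$ times, and afterwards always pulls an arm with the
best average in this second phase.
\end{definition}

\begin{theorem}\label{thm:reward}
For every $B>0$ and $K\ge2$, the sequence $(\Ld^*_T)$ is Pareto optimal for reward.
On every regular instance,
$R_T^{\Ld_T^*}(\nu)/T\to(1-\psi^{\Ld}(\nu))\,\mu^+$.
\end{theorem}

\section{Related Work}

\paragraph{Bandits with a budget.}
The closest work is~\cite{riou}. It is the source of the Pareto formulation, and of
the plan to secure an optimal ruin probability first and to explore once the
capital is large. Its lower bounds also rest on a change of measure. In bandits
with knapsacks~\cite{bwk}, resources are only consumed. Conservative
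bandits~\cite{conservative} constrain the running reward, but provide a default
arm to fall back on.

\paragraph{Myopic Bayesian policies.}
Feldman~\cite{feldman} proved that, for two known laws in unknown positions,
pulling the arm that is most likely to be the good one maximizes the expected
reward. Rodman~\cite{rodman} extended this to many arms.
Theorem~\ref{thm:bayes} is a counterpart for survival, where the objective depends
on the whole path of the capital. Exchanging blocks that end at a level crossing is
a familiar device in the theory of index policies~\cite{gittins,mandelbaum}. The
identity~\eqref{eq:pd} below is the usual performance difference
identity~\cite{kakade}.

\section{Conclusions and Future Work}
Following the largest total reward gives a Pareto-optimal probability of ruin for
arbitrary bounded rewards and every budget. The policies that are as safe as this
rule are exactly those that pull due arms, and a final phase of exploration gives
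Pareto-optimal long-run reward.

\paragraph{Future work.}
We identify one point of the Pareto frontier, not the whole frontier.
Theorem~\ref{thm:reward} concerns the term of order $T$, and we have not optimized
lower-order terms. Our Pareto statements also use a fixed tie-breaking order. We do
not know whether uniformly random tie-breaking can replace it.

\appendix
\section{Proofs}\label{app}

\subsection{The Leader Policy and Due Arms}
Fix the stacks, a starting state and a rank $\theta$. The \emph{$\theta$-run} pulls
each arm for as long as its rank is at least $\theta$, ignoring ruin. Its set of
pulls does not depend on the order of the arms. Until it is ruined, $\Ld$ performs
all pulls of the $\theta$-run before any other pull.

\begin{lemma}\label{lem:run}
If $\Ld$, started in a live state, is ruined after finitely many pulls, then these
pulls form the $\theta$-run, where $\theta$ is the lowest rank at which it pulled
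an arm.
\end{lemma}

\begin{proof}
All pulls were made at rank at least $\theta$. It remains to show that all final
ranks are below $\theta$. Consider a pull at rank $\theta$, say of arm $i$. At that
moment all other arms are below $\theta$, so they are not pulled again before ruin.
The capital then falls from a positive to a nonpositive value through pulls of $i$
alone. Hence $i$ also ends below $\theta$. \qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:bounds}]
In a live state the leader has level above $-B/K$. If every stack has a partial sum
at most $-B/K$, then $\Ld$ can make only finitely many pulls in live states, so it
is ruined.

Conversely, suppose that $\Ld$ is ruined, and let $\ell\le0$ be the level component
of $\theta$ in Lemma~\ref{lem:run}. All final levels lie in $[\ell-1,\ell]$, and
their sum is at most $-B$. So $\ell\le1-B/K$, and every stack has a partial sum at
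most $1-B/K$. Independence of the stacks gives both bounds. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:test}]
As long as $\Ld$ does not pull $j$, it pulls only arms of $A$, and only while they
are ranked above $j$. Each $k\in A$ therefore stays at level at least $s_j-1$,
strictly so if $k>j$. The total loss is at most $c_j$, strictly so if some $k\in A$
has $k>j$. This proves necessity.

Now assume the condition. Choose $y_k\in[s_j,s_k]$ for $k\in A$ such that
$y_k<s_j+1$, such that $y_k>s_j$ if $k>j$, and such that
$\sum_{k\in A}(s_k-y_k+1)\ge b$. Let stack $k$ begin with rewards in $[-1,0)$ that
take the level to $y_k$ (none if $y_k=s_k$), followed by $-1$. All these rewards are
consumed while $k$ is ranked above $j$, and afterwards $k$ is ranked below $j$. So
$\Ld$ consumes only these rewards until it has exhausted them or is ruined. Their
total is at most $-b$, so it is ruined. Finally, replace the reward that causes
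ruin by minus the capital just before it. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:commute}]
For a state $z$, together with the remaining stacks, let $N(z)$ be the number of
pulls until $\Ld$ is ruined from $z$. Put $N(z)=0$ if $z$ is not live. Let $j$ be
due in $z=(s,b)$, and let $z'$ result from pulling $j$. It suffices to prove
$N(z)=1+N(z')$. Indeed, along a sequence of due pulls we then have
$N(z_0)=t+N(z_t)$, and $N(z_t)=0$ exactly at ruin.

We use two observations.
\begin{itemize}
\item[(a)] If $0<b\le1$, only the leader is due, since a reward of $-1$ causes ruin.
\item[(b)] If $j$ is due and $\Ld$ makes some pulls of other arms, then the new
state is live and $j$ is still due. This follows from the definition by
concatenating reward sequences.
\end{itemize}
If $z'$ is not live, then $b\le1$. By (a), $j$ is the leader and $N(z)=1$. Assume
from now on that $z'$ is live.

Suppose that $N(z)<\infty$, and take the $\theta$-run of Lemma~\ref{lem:run}. As
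$j$ is due, the run pulls $j$, so $j$ has rank at least $\theta$ in $z$. The
$\theta$-run from $z'$ consists of the remaining $N(z)-1$ pulls and ends with the
same capital. Thus $N(z')\le N(z)-1$.

Suppose that $N(z')<\infty$, and take the $\theta$-run of Lemma~\ref{lem:run} from
$z'$. If $j$ has rank at least $\theta$ in $z$, then the $\theta$-run from $z$ has
$N(z')+1$ pulls and the same final state, so $N(z)\le N(z')+1$.

Otherwise, the $\theta$-run from $z$ does not pull $j$, and it treats the other arms
exactly as the run from $z'$ does. By (b), it ends in a live state $z''$ in which
$j$ is due. On the way from $z$ through $z'$ to ruin, arm $j$ is pulled only at
levels at least $s_j$, so its net loss is at most $1$. Hence $z''$ has capital at
most $1$, and by (a) its leader is $j$. From $z''$, the policy $\Ld$ pulls $j$ once,
and then again for as long as its rank is at least $\theta$. Unless it is ruined
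earlier, it thus reaches the final state of the run from $z'$. Again
$N(z)\le N(z')+1$. \qed
\end{proof}

\subsection{Optimality on Conjugate Instances}
Fix $G,\gamma,m$. In this subsection $s\in\R^K$ and $b\in\R$ are independent
variables, and $\tau$ is the ruin time from capital $b$. Put
\[
\varphi(s)=\sum_{|H|=m}e^{\gamma s(H)},\qquad
U_n(s,b)=\sup_\pi\sum_{|H|=m}e^{\gamma s(H)}\,\PP^\pi_{\nu^H}(\tau>n),
\]
with $U_n(s,b)=0$ for $b\le0$. From now on, $\E$ refers to rewards that are i.i.d.\
with law $G$. By the change of measure, the sum above equals
$\E^\pi[\varphi(s^{(n)})\one_{\tau>n}]$, where $s^{(n)}$ is $s$ plus the rewards
collected on each arm in $n$ rounds. We call this quantity the \emph{value} of
$\pi$. Dynamic programming gives, for $b>0$,
\[
U_0(s,b)=\varphi(s),\qquad U_n=\max_kQ_n^k,\qquad
Q_n^k(s,b)=\E\,U_{n-1}(s+Xe_k,\,b+X).
\]
Let $\rho_n^k=U_n-Q_n^k\ge0$. Telescoping shows that, for every policy,
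\begin{equation}\label{eq:pd}
U_n(s,b)-\E^\pi[\varphi(s^{(n)})\one_{\tau>n}]
=\E^\pi\sum_{t=0}^{\min(n,\tau)-1}\rho_{n-t}^{a_{t+1}}(s^{(t)},b^{(t)}),
\end{equation}
where $b^{(t)}$ is the capital after $t$ rounds.

Let $W$ be $\varphi$ or any $U_n(\cdot,b)$. Then $W$ is symmetric in the arms. It is
also convex in $s$, being a supremum of convex functions. Consequently,
\begin{equation}\label{eq:schur}
W(s+ye_i+y'e_j)\le W(s+y'e_i+ye_j)\qquad\text{if }s_i\ge s_j\text{ and }y\le y'.
\end{equation}
Indeed, the argument on the left is a convex combination of the argument on the
right and its image under exchanging coordinates $i$ and $j$.

Let $q$ be the probability that a random walk with step law $F$, started at $0$,
never becomes negative. Since $F$ has positive mean, $q>0$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $b>0$, $n\ge1$, $s_i=\max_ks_k$ and $j\ne i$.
\begin{enumerate}
\item $\rho_n^i(s,b)=0$.
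\item If $n\ge2$ and $-b<x<0$, then
$\rho_n^j(s,b)\ge G(\{x\})\,\rho_{n-1}^j(s+xe_i,\,b+x)$.
\item If $n\ge2$ and $m=1$, then
$\rho_n^j(s,b)\ge q\,G(\{-b\})^2\,(1-e^{-\gamma b})\,
(e^{\gamma s_i}-e^{\gamma s_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, so part~1 is available for all shorter horizons.

\paragraph{Two blocks.}
Put $d=s_i-s_j\ge0$, and let $X_1,\dots,X_n$ be the rewards in order of time. The
first block starts with $X_1$ and finishes with the first reward that makes its sum
smaller than $d$. The second block starts immediately afterwards and finishes by the
same rule, applied to its own sum. Both blocks are cut off at time $n$.

Let $Y,Y'$ be the sums of the blocks, with $Y'=0$ if the second is empty, and let
$N$ be their total length. Let $\mathcal E$ be the event that both blocks finish by
time $n$. Inside a block, every partial sum is nonnegative unless the block finishes
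at that step. Ruin can therefore occur only when a block finishes. In particular,
$Z=\one_{b+Y>0}$ indicates survival of the first block, and $Y'\ge0$ on
$\mathcal E^c$.

Let $J$ be the policy that plays the first block on arm $j$, the second on arm $i$,
and then continues optimally. From the second round on, $J$ pulls an arm of maximal
level during both blocks. During the first, $j$ has level at least $s_j+d=s_i$.
During the second, $j$ is below $s_i$ and $i$ is at least at $s_i$. By induction,
the value of $J$ is $Q_n^j(s,b)$. Let $I$ be the same policy with the roles of $i$
and $j$ exchanged. Its value is at most $Q_n^i(s,b)$.

Define the random function $W=U_{n-N}(\cdot,\,b+Y+Y')$ on $\mathcal E$, and
$W=\varphi$ on $\mathcal E^c$. The value of $I$ minus the value of $J$ is $\E[ZD]$,
where
\[
D=W(s+Ye_i+Y'e_j)-W(s+Y'e_i+Ye_j).
\]

\paragraph{The mean of $D$ is zero.}
On $\mathcal E$, exchanging the two blocks preserves the law of the rewards, the
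length $N$ and the sum $Y+Y'$. It changes the sign of $D$, so
$\E[D\one_{\mathcal E}]=0$. Define $D^\varphi$ like $D$, but with $\varphi$ in place
of $W$. For the same reason, $\E[D^\varphi\one_{\mathcal E}]=0$. If ruin is ignored,
$\varphi(s^{(t)})$ is a martingale under every policy, because $\E e^{\gamma X}=1$.
Optional stopping at $N$ gives $\E D^\varphi=0$. As $D=D^\varphi$ on $\mathcal E^c$,
we obtain $\E D=0$, and hence
\begin{equation}\label{eq:gain}
\E[ZD]=\E[(1-Z)(-D)].
\end{equation}

\paragraph{Part 1.}
Suppose that $Z=0$, so that $Y\le-b<0$. If $\mathcal E$ holds and $b+Y+Y'\le0$,
then $D=0$. In all other cases $Y'\ge0>Y$, and \eqref{eq:schur} gives $D\le0$. By
\eqref{eq:gain}, $Q_n^i\ge Q_n^j$. This holds for all $j\ne i$, which proves part~1.

\paragraph{Part 2.}
If $X_1=x$, the first block finishes at once, and $I$ pulls $j$ in the live state
$(s+xe_i,b+x)$. Continuing optimally from that state instead raises the value of $I$
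by at least $G(\{x\})\rho^j_{n-1}(s+xe_i,b+x)$. The value of $I$ is at least
$Q_n^j$, and the improved value is at most $U_n$.

\paragraph{Part 3.}
Assume that $G(\{-b\})>0$. Consider the event that $X_1=-b$ and $Y'>0$. On it we
have $Z=0$, $Y=-b$ and $b+Y+Y'>0$. Write
\[
w_k=e^{\gamma s_k},\qquad u=e^{\gamma Y}<1<u'=e^{\gamma Y'},\qquad
\delta=(w_i-w_j)(u'-1).
\]
We view $W$ as a function of the weights of $i$ and $j$, with the others fixed.
Since $m=1$, it is a supremum of linear functions with nonnegative coefficients. It
is thus convex and nondecreasing, as well as symmetric. Consider the points
\[
P=(w_iu',\,w_ju),\qquad P'=(w_iu,\,w_ju'),\qquad P''=(w_iu'-\delta,\,w_ju).
\]
Then $-D=W(P)-W(P')$.

The coordinate sum of $P''$ exceeds that of $P'$ by $(w_i-w_j)(1-u)\ge0$, and both
coordinates of $P'$ are at least $w_ju$. Lower the first coordinate of $P''$ until
the sums agree. Then $P'$ is a convex combination of the resulting point and its
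transpose. Hence $W(P'')\ge W(P')$.

The first coordinate of $P''$ is $w_i+w_j(u'-1)\ge w_i$, so $i$ has maximal weight
at $P''$. By part~1, it is optimal there to pull arms of maximal weight and to break
ties in favor of $i$. Under $\nu^{\{i\}}$, this policy survives with probability at
least $q$. Using the same policy at $P$ gives $W(P)\ge W(P'')+q\delta$. This is also
true when $W=\varphi$, because $q\le1$. Therefore $-D\ge q\delta$.

The integrand on the right of \eqref{eq:gain} is nonnegative, so
\[
\rho_n^j(s,b)\ge G(\{-b\})\,q\,(w_i-w_j)\,\E\big[(u'-1)^+\mid X_1=-b\big].
\]
By optional stopping, $u'$ has conditional mean $1$. The last expectation therefore
equals $\E[(1-u')^+\mid X_1=-b]$. The event $X_2=-b$ shows that this is at least
$G(\{-b\})(1-e^{-\gamma b})$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:bayes}]
Apply \eqref{eq:pd} at $(o,B)$. By Lemma~\ref{lem:exchange}(1), every term on its
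right side vanishes. \qed
\end{proof}

\subsection{Pareto Optimality}

\begin{proof}[Lemma~\ref{lem:rigid}]
Let $h=(a_1,x_1,\dots,a_t,x_t)$ be live, with levels $s$ and capital $b$. Let $j$ be
avoidable after $h$, and put $\bar f=\limsup_Tf^{\pi_T}(h,j)$. Take the witness of
Lemma~\ref{lem:test}. It consists of negative rewards $y_1,\dots,y_r$ on arms
$i_1,\dots,i_r\ne j$, and $-y_r$ is the capital before the last pull.

\paragraph{The instances.}
Let $G$ have support $\{-1,1,x_1,\dots,x_t,y_1,\dots,y_r\}$ and mass at least $2/3$
at $-1$. It has negative mean and a positive atom, so $\E e^{\gamma X}=1$ for some
$\gamma>0$. Take $m=1$, and write $\PP_k$ for probabilities under $\nu^{\{k\}}$.

For $\varepsilon>0$ put $o_k=\varepsilon(K-k)$ and $p_k=e^{\gamma o_k}\ge1$. Let
$\Ld_\varepsilon$ pull an arm maximizing $s_k+o_k$. Let $\alpha_k$ and
$\alpha_k^\varepsilon$ be the ruin probabilities of $\Ld$ and $\Ld_\varepsilon$ on
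$\nu^{\{k\}}$.

\paragraph{The cost of pulling $j$.}
Let $\varepsilon$ be small. Before each pull of the witness, the pulled arm
maximizes level plus offset, and it exceeds $j$ in this quantity by at least
$\varepsilon$. To see this, note that an arm ranked above $j$ has either a strictly
larger level, or the same level and a smaller index. Apply
Lemma~\ref{lem:exchange}(2) to the first $r-1$ pulls and Lemma~\ref{lem:exchange}(3)
to the last. For all $n\ge t+r+1$ we obtain
\[
\rho_{n-t}^j(s+o,b)\ \ge\
\Big(\prod_{v<r}G(\{y_v\})\Big)\,q\,G(\{y_r\})^2\,(1-e^{\gamma y_r})\,
e^{\gamma s_j}\,\gamma\varepsilon .
\]
When all arms have law $G$, the policy $\pi_T$ produces $h$ and then pulls $j$ with
probability $f^{\pi_T}(h,j)\prod_vG(\{x_v\})$. By \eqref{eq:pd} and
Theorem~\ref{thm:bayes}, there is thus a constant $c>0$, independent of $n$, $T$ and
$\varepsilon$, such that
\[
\sum_kp_k\,\PP_k^{\pi_T}(\tau\le n)\ \ge\
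\sum_kp_k\,\PP_k^{\Ld_\varepsilon}(\tau\le n)+c\,\varepsilon f^{\pi_T}(h,j).
\]
Take the upper limit in $T$, use the hypothesis, and then let $n\to\infty$. This
gives
\begin{equation}\label{eq:eps}
c\,\varepsilon\bar f\ \le\ \sum_k(\alpha_k-\alpha_k^\varepsilon)
+\sum_k(p_k-1)(\alpha_k-\alpha_k^\varepsilon).
\end{equation}

\paragraph{Removing the offsets.}
The first sum in \eqref{eq:eps} is nonpositive, by Theorem~\ref{thm:bayes} with zero
offsets and $n\to\infty$. Since $G$ has finite support, for each $n$ the policies
$\Ld_\varepsilon$ and $\Ld$ agree during the first $n$ rounds once $\varepsilon$ is
small enough. Hence $\liminf_{\varepsilon\to0}\alpha_k^\varepsilon\ge\alpha_k$.
Also $0\le p_k-1=O(\varepsilon)$. Dividing \eqref{eq:eps} by $\varepsilon$ and
letting $\varepsilon\to0$ gives $\bar f=0$.

\paragraph{Arbitrary instances.}
Let $\nu$ be any instance. The probability that $\pi_T$ pulls an avoidable arm in a
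live state during the first $n$ rounds is at most
\[
\sum_{t<n}\ \sum_{a_1,\dots,a_t,j}\ \int
\one[h\text{ live},\ j\text{ avoidable after }h]\;f^{\pi_T}(h,j)
\prod_{v\le t}\nu_{a_v}(dx_v).
\]
This tends to $0$ by dominated convergence. Outside that event, extend the first $n$
pulls of $\pi_T$ by following $\Ld$. Lemma~\ref{lem:commute} then shows that, on
common stacks, $\pi_T$ is ruined by time $n$ exactly when $\Ld$ is. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:reward}]
For every policy and all $n\le T$, conditioning on the past gives
\begin{equation}\label{eq:reward}
-B-1\ \le\ R_T^\pi(\nu)=\E^\pi_\nu\sum_{t\le T}\one_{\tau\ge t}\,\mu_{a_t}
\ \le\ \mu^+\big(n+T\,\PP^\pi_\nu(\tau>n)\big).
\end{equation}
The lower bound holds because the capital never falls below $-1$.

\paragraph{The reward of $\Ld^*_T$.}
Fix a regular $\nu$ and write $\psi=\psi^{\Ld}(\nu)$. For large $T$, the policy
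$\Ld_T^*$ agrees with $\Ld$ during the first $n$ rounds. Letting $T\to\infty$ and
then $n\to\infty$ in \eqref{eq:reward} gives
$\limsup_TR_T^{\Ld_T^*}/T\le(1-\psi)\mu^+$. If $\mu^+=0$, the lower bound in
\eqref{eq:reward} completes the calculation.

Assume that $\mu^+>0$. In a live state, $\Ld$ pulls only at levels above $-B/K$. The
partial sums of a stack with nonpositive mean and law other than $\delta_0$ are
almost surely unbounded below. Hence, almost surely on the event that $\Ld$
survives, every arm that is pulled infinitely often has positive mean. By the strong
law, the capital then grows at least linearly.

It follows that, with probability at least $1-\psi-o(1)$, the policy $\Ld_T^*$
survives its first phase and ends it with capital at least
$2K\lceil\sqrt T\rceil$. It then survives the second phase and keeps at least
$K\lceil\sqrt T\rceil$. Conditionally on this, three events have probability
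$1-o(1)$:
\begin{itemize}
\item it commits to an arm of mean $\mu^+$, by the law of large numbers;
\item the partial sums of that arm stay above $-\sqrt T$, since a random walk with
positive drift is almost surely bounded below;
\item that arm earns $(\mu^+-o(1))T$ in the remaining $T-o(T)$ rounds.
\end{itemize}
The total reward is always at least $-B-1$. Therefore
$\liminf_TR_T^{\Ld_T^*}/T\ge(1-\psi)\mu^+$.

\paragraph{No sequence dominates it.}
Suppose that $\liminf_TR_T^{\pi_T}(\nu)/T\ge(1-\psi^{\Ld}(\nu))\mu^+$ on all regular
instances. Simple conjugate instances are regular and have $\mu^+>0$. On them,
\eqref{eq:reward} gives $\liminf_T\PP_\nu^{\pi_T}(\tau>n)\ge1-\psi^{\Ld}(\nu)$ for
every $n$. So Lemma~\ref{lem:rigid} applies. Together with \eqref{eq:reward}, it
yields, on every instance and for every $n$,
\[
\limsup_TR_T^{\pi_T}(\nu)/T\ \le\ \mu^+\,\PP_\nu^{\Ld}(\tau>n).
\]
Let $n\to\infty$. On every regular instance, $R_T^{\pi_T}(\nu)/T$ then converges to
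$(1-\psi^{\Ld}(\nu))\mu^+$, which is also the limit for $\Ld_T^*$. \qed
\end{proof}

\end{document}
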